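\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\der}{\partial}
\newcommand{\wder}{\partial^W}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\OSeq}{\mathsf{OSeq}}
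\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\PrL}{\mathsf{Pr}^{L}_{\mathrm{st}}}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Oi}{\Omega^\infty}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{Operads and the chain rule for orthogonal calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P65, 18F50}

\begin{abstract}
We prove the chain rule conjectured by Arone and Ching for the composite of a functor $G$ of Euclidean vector spaces with a functor $F$ of spaces or spectra. The Weiss derivatives of $G$ form a left module over the Goodwillie derivatives of the identity, and the Weiss derivatives of $FG$ are a composition product over that operad. The result holds for all differentiable $\infty$-categories, without connectivity or convergence hypotheses, and for arbitrary $G$. For reduced $G$ it is an equivalence of bimodules, the right action being that of all stable operations on Weiss derivatives.

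The proof has two steps. For stable categories, we take Goodwillie derivatives of the Weiss derivative itself and show that no information is lost, because certain Tate constructions vanish. We then pass to unstable categories by a right Kan extension.
\end{abstract}

\maketitle

Goodwillie's calculus \cite{G} approximates a functor $F$ of based spaces or spectra by a tower of polynomial functors $P_nF$, and classifies the layers of this tower by spectra $\der_nF$ with $\Sigma_n$-actions. Weiss's orthogonal calculus \cite{W} does the same for a functor $G$ defined on the category $\J$ of Euclidean vector spaces, such as $V\mapsto BO(V)$, $V\mapsto B\mathrm{Top}(V)$ or $V\mapsto\mathrm{Emb}(M,N\times V)$. The layers of the Weiss tower are classified by spectra $\wder_nG$ with $O(n)$-actions, which together form an \emph{orthogonal sequence} $\wder_*G$.

The Goodwillie derivatives of the identity functor $I$ of based spaces form an operad, the spectral Lie operad of Ching \cite{C}. Arone and Ching \cite{AC} used it to prove the chain rule
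\[ \der_*(FG)\simeq\der_*F\circ_{\der_*I}\der_*G \]
for reduced functors of based spaces and spectra, where $F$ preserves filtered colimits. Blans and Blom \cite{BB1} extended this to functors between pointed differentiable $\infty$-categories.

The introduction to \cite{AC} conjectures a further extension, in which the source of $G$ is $\J$. The conjecture has three parts: $\wder_*G$ should be a left $\der_*I$-module, the formula above should hold, and $\wder_*G$ should be Koszul dual to $\wder_*(\Si G)$. Malin and Taggart \cite{MT} later found a right module structure on the Weiss derivatives of a spectrum-valued functor, and conjectured that the chain rule respects it. To our knowledge these statements have remained open. In this paper we prove the conjecture of Arone and Ching in the generality of \cite{BB1}, refine it to an equivalence of bimodules, and remove the hypothesis that $G$ be reduced.

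\subsection*{Our results}

A presentable $\infty$-category is \emph{differentiable} if filtered colimits commute with finite limits in it. A functor is \emph{finitary} if it preserves filtered colimits. A functor $G$ on $\J$ with pointed target is \emph{reduced} if $G(\R^\infty):=\colim_kG(\R^k)$ is zero. We write $\cat K$ for the category of all natural stable operations between the Weiss derivatives of spectrum-valued functors. It is computed in \S\ref{sec:right}, where we also construct a tensor product of right $\cat K$-modules. Using that product we can speak of left modules over an operad in right $\cat K$-modules, and we call these \emph{bimodules}.

\begin{theorem}\label{thm:A}
Let $\cat D$ be a pointed differentiable $\infty$-category and let $G:\J\to\cat D$ be reduced. Then $\wder_*G$ is naturally a $(\der_*I_{\cat D},\cat K)$-bimodule.
\end{theorem}

For a functor to based spaces, this makes $\wder_*G$ a spectral Lie algebra in orthogonal sequences.

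\begin{theorem}\label{thm:B}
Let $G$ be as above, and let $F:\cat D\to\cat E$ be a reduced finitary functor to another pointed differentiable $\infty$-category. Then there is a natural equivalence of $(\der_*I_{\cat E},\cat K)$-bimodules
\[ \wder_*(FG)\simeq\der_*F\circ_{\der_*I_{\cat D}}\wder_*G. \]
These equivalences are coherently associative and unital in $F$.
\end{theorem}

The Koszul duality statement follows on taking $F=\Si$; see Corollary \ref{cor:koszul}.

The geometric functors listed above are not reduced, and we want a chain rule for them too. For an object $Y\in\cat D$, let $\cat D_Y$ be the $\infty$-category of objects over and under $Y$. A finitary functor $F$ induces a reduced functor $\cat D_Y\to\cat E_{FY}$, whose derivatives we denote by $\der^Y_*F$.

\begin{theorem}\label{thm:C}
Let $F:\cat D\to\cat E$ be a finitary functor between differentiable $\infty$-categories, not necessarily pointed. Let $G:\J\to\cat D$ be any functor, and put $Y=G(\R^\infty)$. Then the positive Weiss derivatives of $G$ form a left $\der_*^YI_{\cat D}$-module, and there is a natural equivalence of left $\der_*^{FY}I_{\cat E}$-modules
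\[ \wder_*(FG)\simeq\der^Y_*F\circ_{\der^Y_*I_{\cat D}}\wder_*G. \]
\end{theorem}

The hypothesis on $F$ cannot simply be omitted (Example \ref{ex:counter}). It disappears if derivatives are taken among ind-objects, which gives a formula for every $F$ and $G$ (Corollary \ref{cor:ind}). We also record the exact hypothesis on $F$ under which the original chain rule of \cite{AC} holds (Proposition \ref{prop:exact}).

\subsection*{Open questions}

\subsubsection*{Is $\cat K$ the Koszul dual category of Malin and Taggart?}
The right modules of \cite{MT} are modules over a category $K(\mathsf{OEpi})$, which acts on derivatives through a functor to $\cat K$. Theorem \ref{thm:B} therefore restricts to an equivalence of modules in their sense. They expect that functor to be an equivalence onto the full subcategory spanned by the derivatives, and they phrase their conjecture using a conjectural Day convolution of $K(\mathsf{OEpi})$-modules. We do not settle either point. We use the tensor product of \S\ref{sec:right} instead.

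\subsubsection*{What is the right action when $G$ is not reduced?}
Theorem \ref{thm:C} concerns left modules only. A refinement to bimodules would have to take account of operations from $\wder_0$ to the higher derivatives.

\subsection*{Outline of the paper}

Sections \ref{sec:goodwillie} and \ref{sec:weiss} collect the results that we quote. Section \ref{sec:composite} shows that $\wder_n(FG)$ depends only on $P_nF$. Sections \ref{sec:product} and \ref{sec:right} prove a product rule for Weiss derivatives and lift it to right modules. Section \ref{sec:comp} studies the action of symmetric sequences on these objects.

The main idea appears in Section \ref{sec:stable}. For a functor $F$ of stable categories, we regard $G\mapsto\wder_*(FG)$ as a functor of $G$. The product rule computes its Goodwillie derivatives. The group $\Sigma_k$ acts freely on the compact manifold of decompositions of a Euclidean space into $k$ nonzero orthogonal summands, and so the Tate constructions on these derivatives vanish. Maps into such a functor are determined by their effect on derivatives. This gives the stable chain rule together with all of its coherence.

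In Section \ref{sec:unstable} we extend the result to unstable categories, using the cosimplicial resolution by $\Oi\Si$ that was central to \cite{AC}. Section \ref{sec:base} proves Theorem \ref{thm:C}, and Section \ref{sec:finitary} discusses the hypothesis on $F$.

\subsection*{Technical remarks}

From now on `category' means $\infty$-category and `2-category' means $(\infty,2)$-category. Functors and natural transformations of 2-categories are strong. We enlarge the universe when forming categories of such natural transformations. We write $\map$ and $\nat$ for mapping spectra, and $\PrL$ for the symmetric monoidal category of stable presentable categories.

The operad and module structures on Goodwillie derivatives are always those of Blans and Blom. We use their results as stated in Theorem \ref{thm:BB}, and do not reprove them. For based spaces, their operad is identified with the spectral Lie operad in \cite[\S5]{BB2}.

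\part{Basics}

\section{Goodwillie derivatives}\label{sec:goodwillie}

\begin{definition}[Categories of functors]
Let $\Diff$ be the 2-category of pointed differentiable categories and reduced finitary functors. Let $\St\subset\Diff$ be the full sub-2-category of stable presentable categories. For $\cat D\in\Diff$, the stabilization adjunction $\Si:\cat D\rightleftarrows\Sp(\cat D):\Oi$ lies in $\Diff$. Its monad $Q=\Oi\Si$ gives a coaugmented cosimplicial object $I\to Q^{\bullet+1}$, which becomes split after applying $\Si$.
\end{definition}

\begin{definition}[Symmetric sequences]
For $\cat D,\cat E\in\St$, a \emph{symmetric sequence} $A:\cat D\to\cat E$ consists of symmetric functors $A_k:\cat D^k\to\cat E$, for $k\geq1$, that preserve colimits in each variable. For $\cat D=\cat E=\Sp$ this is a sequence of spectra with $\Sigma_k$-actions.
\end{definition}

The derivatives of $F:\cat D\to\cat E$ in $\Diff$ form a symmetric sequence $\der_*F:\Sp(\cat D)\to\Sp(\cat E)$. The layers of the Taylor tower are
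\begin{equation}\label{eq:layers}
D_kF\simeq\Oi(\mathbb D_kF)\Si,\qquad\mathbb D_kF(X)=\der_kF(X,\dots,X)_{h\Sigma_k};
\end{equation}
see \cite{G} and \cite[Chapter 6]{HA}. We have $P_1I\simeq Q$. The sequences $\der_*\Si$ and $\der_*\Oi$ are the identity functor, concentrated in arity one.

\begin{theorem}[Blans--Blom]\label{thm:BB}\hfill
\begin{enumerate}
\item Let $\Coalg$ be the 2-category of cocommutative coalgebras in $\PrL$. The object $\Sym\cat D=\bigoplus_{k\geq0}\cat D^{\otimes k}_{h\Sigma_k}$ is cofree, that is, $\Coalg(\cat W,\Sym\cat D)\simeq\Fun^L(\cat W,\cat D)$. The cofree objects, and the maps between them that vanish in arity zero, form a 2-category $\Seq$ of symmetric sequences under the composition product \cite[\S3.2]{BB1}, \cite[\S2.1]{BB2}.
\item Let $\Mor$ be the Morita 2-category of $\Seq$, restricted to algebras whose arity one term is the identity. There is a 2-functor $\der_*:\Diff\to\Mor$ taking $\cat D$ to the algebra $\der_*I_{\cat D}$ and $F$ to the bimodule $\der_*F$. It restricts to $\der_*:\St\to\Seq$ \cite[Theorems 3.3.2 and 4.4.7]{BB1}, and it preserves cotensors \cite[\S3]{BB2}.
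\item There is a 2-functor $\Lambda:\Seq\to\St$ with $\Lambda(A)(X)=\bigoplus_kA_k(X,\dots,X)_{h\Sigma_k}$, and $\der_*\Lambda$ is equivalent to the identity \cite[Appendix A]{BB2}.
\item The 2-functor $\Lambda$ extends to $\Mor$. The extension takes an algebra $P$ to the category of left $P$-modules in the underlying stable category, and a bimodule $M$ to the functor $M\circ_P-$ \cite[Definition 2.26]{BB2}.
\end{enumerate}
\end{theorem}

In (1) we take $\cat D^{\otimes0}$ to be spectra rather than spaces, which does not change $\Seq$. Cofreeness holds in $\PrL$ for the same reason as among all presentable categories: limits indexed by spaces agree with colimits, and so commute with $\otimes$.

\begin{definition}[Tate-free functors]
A functor $H$ in $\St$ is \emph{Tate-free} if $H\simeq\lim_kP_kH$ and the norm map
\[ \der_kH(X,\dots,X)_{h\Sigma_k}\to\der_kH(X,\dots,X)^{h\Sigma_k} \]
is an equivalence for all $k$ and $X$.
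\end{definition}

The following is a form of the splitting criterion of McCarthy \cite{Mc} and Kuhn \cite{K}. Compare \cite{AC2} and \cite[Appendix B]{BB2}.

\begin{lemma}\label{lem:rigid}
Let $H',H:\cat P\to\cat Q$ be functors in $\St$, with $H$ Tate-free. Then
\[ \nat(H',H)\to\map(\der_*H',\der_*H) \]
is an equivalence.
\end{lemma}
\begin{proof}
Both sides are exact in $H$, and both are the limits of their values on the $P_kH$. So we may assume that $H$ is $k$-homogeneous. Then $H\simeq(h\Delta)^{h\Sigma_k}$, where $h=\der_kH$ and $\Delta:\cat P\to\cat P^k$ is the diagonal. Since $\Delta$ is left adjoint to $\oplus$, we obtain
\[ \nat(H',H)\simeq\nat(H'\circ\oplus,h)^{h\Sigma_k}\simeq\nat(\der_kH',h)^{h\Sigma_k}. \]
The second equivalence holds because $\der_kH'$ is the universal multilinear functor under $H'\circ\oplus$.

By the Yoneda Lemma, this equivalence is given by applying $\der_k$ and composing with some map $\epsilon:\der_kH\to h$. Now $\der_k$ is an equivalence from $k$-homogeneous functors to symmetric multilinear functors. Taking $H'$ to be $k$-homogeneous therefore shows that $\epsilon$ is an equivalence.
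\end{proof}

\section{Weiss derivatives}\label{sec:weiss}

The morphisms of $\J$ are the linear isometric embeddings, with their usual topology. The sequence $\R^0\to\R^1\to\cdots$ is cofinal in $\J$.

\begin{definition}[Orthogonal functors and sequences]
For $\cat D\in\Diff$, let $\cat A(\cat D)\subset\Fun(\J,\cat D)$ be the category of reduced functors. It is closed under colimits and finite limits. Postcomposition makes $\cat A$ a 2-functor on $\Diff$, and it takes $\St$ to $\St$. We write $\cat F=\Fun(\J,\Sp)$, with the objectwise smash product.

An \emph{orthogonal sequence} in $\cat D\in\St$ is a functor $\Theta:\J^\simeq\to\cat D$ on the groupoid $\J^\simeq\simeq\coprod_{n\geq0}BO(n)$. It is \emph{reduced} if $\Theta(0)=0$. We write $\OSeq$ for the category of orthogonal sequences of spectra, so that those in $\cat D$ form the category $\OSeq\otimes\cat D$.
\end{definition}

Let $J_U(V,W)$ be the Thom space of the vector bundle over $\J(V,W)$ whose fibre at $f$ is $U\otimes f(V)^\perp$. Write $J_n=J_{\R^n}$. Thus $J_0(V,W)=\J(V,W)_+$ and $J_U(0,W)=S^{U\otimes W}$. By \cite[Theorem 1.2]{W} there are cofibre sequences
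\begin{equation}\label{eq:cofibre}
J_n(\R\oplus V,-)\wedge S^n\to J_n(V,-)\to J_{n+1}(V,-).
\end{equation}
In particular, $J_U(V,-)$ is a finite colimit of representable functors.

\begin{definition}[Weiss derivatives]\label{def:weiss}
Let $\cat D\in\Diff$ and $G:\J\to\cat D$. Let $G^U(V)\in\cat D$ be the limit of $G$ weighted by $J_U(V,-)$. The first map in \eqref{eq:cofibre} gives maps $G^U(V)\to\Omega^UG^U(\R\oplus V)$. For $U\neq0$, the category $\Sp(\cat D)$ is the limit of the tower of functors $\Omega^U:\cat D\to\cat D$, naturally in $U$. We can therefore define $\wder G(U)\in\Sp(\cat D)$ by
\[ \Oi\bigl(S^{U\otimes\R^j}\otimes\wder G(U)\bigr)=\colim_k\Omega^{U\otimes\R^k}G^U(\R^{j+k}). \]
If $\cat D$ is stable we put $\wder G(0)=G(\R^\infty)$, and if $G$ is reduced we put $\wder G(0)=0$. We write $\wder G$ or $\wder_*G$ for the resulting orthogonal sequence, and $\wder_nG=\wder G(\R^n)$.
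\end{definition}

For based spaces and spectra this is Weiss's definition. It uses only finite limits and sequential colimits, which gives the following.

\begin{lemma}\label{lem:formal}
The construction $\wder$ preserves finite limits and filtered colimits. It commutes with every functor in $\Diff$ that preserves finite limits. In particular, $\wder(\Oi G)\simeq\wder G$, and for stable $\cat D$ the functor $\wder$ is obtained by tensoring $\wder:\cat F\to\OSeq$ with $\cat D$. \qed
\end{lemma}

We quote the following from \cite[\S\S4--9]{W} and \cite{W2}. See \cite{BO} for spectrum-valued functors.

\begin{theorem}[Weiss]\label{thm:weiss}
Consider functors from $\J$ to spaces, based spaces or spectra.
\begin{enumerate}
\item Call $G$ \emph{polynomial of degree $\leq n$} if the map $G(V)\to\tau_nG(V)=\lim_{0\neq U\subset\R^{n+1}}G(U\oplus V)$ is an equivalence for all $V$. This is a finite limit, and in the pointed cases the fibre of the map is $G^{\R^{n+1}}(V)$. Degree $\leq n$ implies degree $\leq n+1$. The functor $T_n=\colim_k\tau_n^k$ is the reflection onto polynomial functors of degree $\leq n$, and $T_0G$ is constant at $G(\R^\infty)$.
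\item If there is a constant $b$ such that $G(V)\to G'(V)$ is $((n+1)\dim V-b)$-connected for all $V$, then $T_nG\to T_nG'$ is an equivalence \cite[Lemma e.3]{W2}.
\item In the pointed cases, $\wder_mG\simeq\wder_mT_nG$ for $m\leq n$, and $\wder_mT_nG=0$ for $m>n$.
\item Call $G\in\cat F$ \emph{$n$-homogeneous} if $G\simeq T_nG$ and $T_{n-1}G=0$, where $T_{-1}=0$. The functor $\Theta\mapsto(S^{\R^n\otimes-}\otimes\Theta)_{hO(n)}$ is an equivalence from spectra with $O(n)$-action to $n$-homogeneous functors. Its inverse is $\wder_n$.
\end{enumerate}
\end{theorem}

\section{Taylor towers of composite functors}\label{sec:composite}

The main result of this section is the analogue of \cite[Proposition 3.1(1)]{AC}.

\begin{proposition}\label{prop:Pn}
Let $F:\cat D\to\cat E$ be in $\Diff$ and let $G\in\cat A(\cat D)$. Then $\wder_m(FG)\to\wder_m((P_nF)G)$ is an equivalence for $m\leq n$.
\end{proposition}

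The proof uses fibrewise joins. Their role in both calculi was brought out by Anel, Biedermann, Finster and Joyal \cite{ABFJ1,ABFJ2}, who describe the Goodwillie and Weiss towers as completion towers. For a based space $X$, let $g_n(X)\to X$ be the fibrewise join of $n+1$ copies of $*\to X$.

\begin{lemma}\label{lem:ganea}
If $B:\J\to\Top_*$ is reduced, then $T_ng_n(B)\to T_nB$ is an equivalence.
\end{lemma}
\begin{proof}
Write $B$ as a filtered colimit of functors $C_\alpha$, each a finite colimit of representables. The space $\J(W,V)$ is $(\dim V-\dim W-1)$-connected. Hence the fibre $B_\alpha(V)$ of $C_\alpha(V)\to C_\alpha(\R^\infty)$ is $(\dim V-c_\alpha)$-connected for some constant $c_\alpha$. Since $B$ is reduced, it is the colimit of the $B_\alpha$. Both $g_n$ and $T_n$ preserve filtered colimits, so it is enough to treat $B_\alpha$.

If $X$ is $d$-connected with $d\geq0$, the fibres of $g_n(X)\to X$ are joins of $n+1$ copies of $\Omega X$. The map is therefore $((n+1)(d+1)-1)$-connected. Now apply Theorem \ref{thm:weiss}(2).
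\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Pn}]
We first reduce to the case where $\cat D$ is compactly generated and $\cat E=\Top_*$. Choose a small full subcategory $\cat D_0\subset\cat D$ that contains the values of $G$ and is closed under finite limits and colimits. Let $y:\cat D_0\to\Ind\cat D_0$ be the Yoneda embedding. The colimit functor $c:\Ind\cat D_0\to\cat D$ preserves colimits and finite limits. The fibre $G'$ of $yG\to(yG)(\R^\infty)$ is reduced, and we have $cG'\simeq G$ and $P_n(Fc)\simeq(P_nF)c$. So we may assume that $\cat D$ is compactly generated.

Similarly, $F$ factors through $c:\Ind\cat E_0\to\cat E$ for a suitable $\cat E_0$, and $c$ commutes with $P_n$ and $\wder$. So we may assume that $\cat E$ is compactly generated. The functors $\Map(K,-)$, for compact $K\in\cat E$, also commute with $P_n$ and $\wder$, and they jointly detect equivalences in $\Sp(\cat E)$. Thus we may take $\cat E=\Top_*$. By Theorem \ref{thm:weiss}(3), it suffices to show that $T_n(FG)\to T_n((P_nF)G)$ is an equivalence of unbased functors.

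Identify finitary functors $\cat D\to\Top$ with functors on the category of compact objects. For compact $X$ and $S\subset\{0,\dots,n\}$, let $X*S$ be the colimit of $|S|$ copies of $X\to0$ glued along $X$. A functor $F$ is $n$-excisive exactly when $F(X)\to\lim_{S\neq\emptyset}F(X*S)$ is an equivalence for all $X$, and $P_n$ is the reflection onto such functors \cite[\S6.1.1]{HA}. The space $\Map(X*S,Z)$ is the $|S|$-fold fibre power of $*\to\Map(X,Z)$. Hence $P_n$ is the localization at the maps
\[ g_n(\Map(X,-))\to\Map(X,-). \]
The functor $F\mapsto T_n(FG)$, with values in polynomial functors of degree $\leq n$, preserves colimits. It inverts these maps by Lemma \ref{lem:ganea}, because $\Map(X,G(-))$ is reduced. It therefore inverts $F\to P_nF$.
\end{proof}

\begin{corollary}\label{cor:cobar}
With $F$ and $G$ as above, $\wder(FG)\to\Tot\wder(FQ^{\bullet+1}G)$ is an equivalence.
\end{corollary}
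\begin{proof}
We follow the proof of \cite[Theorem 16.1]{AC}. In dimension $m$, Proposition \ref{prop:Pn}, applied to each $Q^jG$, lets us replace $F$ by $P_mF$. Both sides preserve fibre sequences in $F$, so we may assume that $F$ is homogeneous. Then $F$ factors through $\Si$ by \eqref{eq:layers}, and $F\to FQ^{\bullet+1}$ is split.
\end{proof}

\part{Orthogonal sequences and modules}

\section{The product rule}\label{sec:product}

Give $\OSeq$ the Day convolution product for the direct sum of vector spaces. Thus
\begin{equation}\label{eq:day}
(\Theta_1\otimes\dots\otimes\Theta_k)(U)=\colim_{U=U_1\oplus\dots\oplus U_k}\Theta_1(U_1)\otimes\dots\otimes\Theta_k(U_k).
\end{equation}
The colimit is taken over the compact manifold of ordered orthogonal decompositions of $U$. Define the \emph{shift} of a functor $G$ by $(\sh G)(V)=G(\R\oplus V)$.

\begin{theorem}\label{thm:product}
The functor $\wder:\cat F\to\OSeq$ is symmetric monoidal. There is a symmetric monoidal automorphism $\tw$ of $\OSeq$ with $(\tw\Theta)(U)=S^U\otimes\Theta(U)$, and a symmetric monoidal equivalence $\wder\circ\sh\simeq\tw\circ\wder$.
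\end{theorem}

We obtain the product rule from a multiplicative structure on the tower, an approach due to Hahn and Yuan \cite{HY}.

\begin{proof}
Let $\cat I_n\subset\cat F$ be the kernel of $T_{n-1}$. By Theorem \ref{thm:weiss}(1), this is the localizing subcategory generated by the functors $\Si J_n(V,-)$. The connectivity of $J_n(V,W)$ is at least $n\dim W$ minus a constant. So Theorem \ref{thm:weiss}(2) puts $\Si J_m(V,-)\otimes\Si J_n(V',-)$ in $\cat I_{m+n}$. It follows that $\cat I_m\otimes\cat I_n\subset\cat I_{m+n}$.

The filtered objects $X^0\leftarrow X^1\leftarrow\cdots$ with $X^n\in\cat I_n$ therefore form a symmetric monoidal category under Day convolution. The functor $X\mapsto X^0$ is symmetric monoidal. Its right adjoint $\fil$ is given by $\fil^nG=\fib(G\to T_{n-1}G)$. Hence $\fil$ is lax symmetric monoidal, and so is the associated graded functor $\gr$. Here $\gr_nG$ is the $n$th layer of the Weiss tower.

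Now send $U\in\J^\simeq$ to the graded object $\Si S^{U\otimes-}$, placed in degree $\dim U$. This is a symmetric monoidal functor, so it extends to a colimit-preserving symmetric monoidal functor from $\OSeq$ to graded objects of $\cat F$. By Theorem \ref{thm:weiss}(4) the extension is fully faithful, and its image consists of the graded objects whose $n$th term is $n$-homogeneous. It takes $\wder G$ to $\gr G$. This makes $\wder$ lax symmetric monoidal. It also shows that a product of homogeneous functors of degrees $i$ and $j$ is homogeneous of degree $i+j$.

If $G$ and $H$ are homogeneous of degrees $i$ and $j$, then $\fil G\otimes\fil H\to\fil(G\otimes H)$ is an equivalence. Indeed, both sides are $G\otimes H$ in filtrations $\leq i+j$ and zero above. In general, the map $\wder G\otimes\wder H\to\wder(G\otimes H)$ is exact in each variable, and in dimension $n$ both sides vanish if $G$ or $H$ lies in $\cat I_{n+1}$. Induction on the Weiss towers shows that the map is an equivalence. The unit map is an equivalence because the unit of $\cat F$ is $0$-homogeneous.

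Finally, $\sh$ is symmetric monoidal and commutes with each $\tau_n$, and hence with each $T_n$. It therefore commutes with the lax symmetric monoidal functors $\fil$ and $\gr$, and restricts to a symmetric monoidal endofunctor $\tw$ of $\OSeq$. The formula for $\tw$ follows from $\sh S^{U\otimes-}=S^U\wedge S^{U\otimes-}$, and shows that $\tw$ is invertible.
\end{proof}

\section{Right modules}\label{sec:right}

We now lift the product rule so that it respects all operations on derivatives. Put $h_n=\Si_+\J(\R^n,-)$ and $s_n=\Si S^{\R^n\otimes-}$. A description of the following right adjoint in terms of linear fat diagonals is given in \cite{MT}.

\begin{proposition}\label{prop:adjoint}
The functor $\wder_n:\cat F\to\Sp$ has right adjoint $X\mapsto\Sigma^nh_n\otimes X$.
\end{proposition}
\begin{proof}
By induction using \eqref{eq:cofibre}, the functor $\Si J_k(\R^j,-)$ lies in the thick subcategory generated by $s_k,\dots,s_{k+j}$, and also in that generated by $h_j,\dots,h_{j+k}$. So the $s_m$ generate $\cat F$, and $\Si J_k(\R^j,-)$ is polynomial of degree $\leq k+j$. The functor $s_m$ is $m$-homogeneous, with $\wder_ms_m=\Si_+O(m)$.

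For $k+j=n$ and $j\geq1$, the sequence \eqref{eq:cofibre} now gives an $O(n)$-equivariant equivalence
\[ \wder_n\Si J_k(\R^j,-)\simeq\Sigma^{-k-1}\wder_n\Si J_{k+1}(\R^{j-1},-). \]
Hence $\wder_nh_n\simeq\Sigma^{-n(n+1)/2}\Si_+O(n)$. Atiyah duality identifies $\wder_n(\Sigma^nh_n)$ with the coinduced $O(n)$-spectrum $\map(O(n)_+,\Sph)$. Evaluation at the identity of $O(n)$ then gives a map
\[ \nat(G,\Sigma^nh_n\otimes X)\to\map(\wder_nG,X). \]

It suffices to check that this is an equivalence for $G=s_m$. If $m\neq n$, the target vanishes. The source vanishes for $m>n$ because $h_n\otimes X$ has degree $\leq n$. It vanishes for $m<n$ because $h_n(\R^j)=0$ for $j<n$. If $m=n$, we may replace $\Sigma^nh_n\otimes X$ by its $n$th layer. By Theorem \ref{thm:weiss}(4), the source is then the spectrum of equivariant maps from $\wder_ns_n$ to $\map(O(n)_+,X)$. This is $\map(\wder_ns_n,X)$, as required.
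\end{proof}

\begin{definition}[Right modules]
Let $\cat K$ be the thick subcategory of $\cat F^\vee=\Fun^L(\cat F,\Sp)$ generated by the functors $\wder_n$, for $n\geq0$. A \emph{right $\cat K$-module} in $\cat D\in\St$ is an exact functor $\cat K\to\cat D$. These form the category $\RMod\otimes\cat D$, where $\RMod=(\Ind\cat K)^\vee$.

The Weiss derivative factors as $\cat F\to\RMod\to\OSeq$, where the first functor takes $G$ to the module $\phi\mapsto\phi(G)$. We write $\wder$ for this functor too. The forgetful functor $\RMod\otimes\cat D\to\OSeq\otimes\cat D$ is conservative and preserves limits and colimits.
\end{definition}

\begin{remark}
Passing to right adjoints in Proposition \ref{prop:adjoint} gives
\[ \nat(\wder_i,\wder_j)\simeq\Sigma^{i-j}\Si_+\J(\R^i,\R^j). \]
So a right $\cat K$-module amounts to a functor on $\J$, whose value at $\R^n$ is the $n$-fold suspension of the $n$th term. This is consistent with a conjecture of Arone recorded in \cite{MT}.
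\end{remark}

\begin{theorem}\label{thm:right}
The category $\RMod$ is a commutative algebra in $\PrL$, in such a way that the symmetric monoidal functor of Theorem \ref{thm:product} is a composite of symmetric monoidal functors $\cat F\to\RMod\to\OSeq$.
\end{theorem}
\begin{proof}
All three categories are compactly generated, hence dualizable. We prove the dual statement about coalgebras.

We first claim that $(\Ind\cat K)^{\otimes k}\to(\cat F^\vee)^{\otimes k}$ is fully faithful on compact objects. By Proposition \ref{prop:adjoint}, the right adjoint of $\wder_{i_1}\otimes\dots\otimes\wder_{i_k}$ is given by a suspension of the exterior product $h_{i_1}\boxtimes\dots\boxtimes h_{i_k}$. The $h_i$ are compact, so the mapping spectrum between two such exterior products is the tensor product of the mapping spectra between the factors. This proves the claim.

Consider the symmetric monoidal category whose objects are the maps $\cat W'\to\cat W$ in $\PrL$ with $\cat W'$ compactly generated. Its morphisms are the commutative squares in which the map of sources preserves compact objects. The functor to $\PrL$ that takes the target is symmetric monoidal. It is a monomorphism on spaces of maps into any object $\cat W'\to\cat W$ that is fully faithful on compact objects. By the claim, this applies to all tensor powers of $\Ind\cat K\to\cat F^\vee$.

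The coalgebra structure on $\cat F^\vee$ therefore lifts uniquely to this object, provided that each structure map $\cat F^\vee\to(\cat F^\vee)^{\otimes k}$ takes $\cat K$ into the thick subcategory generated by exterior products of objects of $\cat K$. This holds by Theorem \ref{thm:product}, because the colimit in \eqref{eq:day} is finite. For $k=0$ it holds because $\wder_n\Sph$ is finite.

By \eqref{eq:day} again, the structure maps of $\OSeq^\vee$ preserve compact objects. Those objects are generated by the evaluation functors, which map to the $\wder_n\in\cat K$. The same monomorphism property now lifts the coalgebra map $\OSeq^\vee\to\cat F^\vee$ to $\Ind\cat K$.
\end{proof}

\section{Composition products and bar constructions}\label{sec:comp}

\begin{definition}[Extension of scalars]\label{def:scalars}
Let $\cat V$ be a commutative algebra in $\PrL$ whose underlying category is dualizable. Then $\cat V^\vee\in\Coalg$, and cofreeness gives
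\[ \Coalg(\cat W\otimes\cat V^\vee,\Sym\cat D)\simeq\Fun^L(\cat W,\cat V\otimes\cat D)\simeq\Coalg(\cat W,\Sym(\cat V\otimes\cat D)). \]
The left-hand side is 2-functorial in the coalgebra $\Sym\cat D$. By the Yoneda Lemma we obtain a 2-functor $\cat V\otimes-:\Seq\to\Seq$. It takes $A:\cat D\to\cat E$ to the sequence whose $k$th term is
\[ \cat V^{\otimes k}\otimes\cat D^{\otimes k}\xrightarrow{\mu\otimes A_k}\cat V\otimes\cat E, \]
where $\mu$ is the multiplication. The construction is functorial in $\cat V$. A map of commutative algebras $f:\cat V\to\cat V'$ induces a natural transformation whose components are the functors $f\otimes\cat D$, concentrated in arity one.
\end{definition}

\begin{lemma}\label{lem:cotensor}
There is an equivalence $\der_*\circ\Fun(\J,-)\simeq(\cat F\otimes-)\circ\der_*$ of 2-functors $\St\to\Seq$, compatible with $\sh$.
\end{lemma}
\begin{proof}
The evaluation functors $\cat F\to\Sp$ dualize to a functor $\J\to\Coalg(\Sp,\cat F^\vee)$. This induces a natural map
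\[ \Coalg(\cat W\otimes\cat F^\vee,\Sym\cat D)\to\Fun(\J,\Coalg(\cat W,\Sym\cat D)). \]
It is an equivalence, since both sides are $\Fun^L(\cat W,\Fun(\J,\cat D))$. Thus $\cat F\otimes-$ is the cotensor by $\J$. The lemma follows because $\der_*$ preserves cotensors, and cotensors are functorial in $\J$.
\end{proof}

From now on $\cat V$ denotes either $\OSeq$ or $\RMod$. An object of $\cat V\otimes\cat D$ is \emph{reduced} if its underlying orthogonal sequence is reduced.

\begin{definition}[Composition products]
For a symmetric sequence $A:\cat D\to\cat E$ and $\Theta\in\cat V\otimes\cat D$, put $A\circ\Theta=\Lambda(\cat V\otimes A)(\Theta)$. Let $\Dec_k(U)$ be the compact manifold of ordered decompositions of $U$ into $k$ \emph{nonzero} orthogonal summands. The group $\Sigma_k$ acts freely on it. If $\Theta$ is reduced, then \eqref{eq:day} gives
\begin{equation}\label{eq:comp}
(A\circ\Theta)(U)=\bigoplus_{k=1}^{\dim U}\ \colim_{\Dec_k(U)/\Sigma_k}A_k(\Theta(U_1),\dots,\Theta(U_k)).
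\end{equation}
This is the composition product of \cite{AC} and \cite{MT}.
\end{definition}

\begin{definition}[Left modules and bimodules]
The 2-functor $\cat V\otimes-$ preserves geometric realizations of symmetric sequences, so it acts on $\Mor$. Combining it with parts (2) and (4) of Theorem \ref{thm:BB} gives a 2-functor $\cat N$ from $\Diff$ to categories:
\[ \cat N(\cat D)=\{\text{reduced left $\der_*I_{\cat D}$-modules in $\cat V\otimes\Sp(\cat D)$}\},\qquad\cat N(F)=\der_*F\circ_{\der_*I_{\cat D}}-. \]
For $\cat V=\RMod$, the objects of $\cat N(\cat D)$ are our \emph{bimodules}. Limits and filtered colimits in $\cat N(\cat D)$ are computed on underlying orthogonal sequences. For $\cat V=\OSeq$, the functor $\tw$ gives a natural automorphism of $\cat N$.
\end{definition}

We write $\Si$, $\Oi$ and $Q$ also for the images of these functors under any 2-functor on $\Diff$.

\begin{lemma}\label{lem:norm}
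If $\Theta$ is reduced, then the $\Sigma_k$-norm map for $(\cat V\otimes A)_k(\Theta,\dots,\Theta)$ is an equivalence.
\end{lemma}
\begin{proof}
We can check this at each $U$. The value there is the pushforward of a local system along $\Dec_k(U)/\Sigma_k\to B\Sigma_k$. The source of this map is a finite complex, so the value is a finite colimit of induced $\Sigma_k$-objects. The norm map is an equivalence for induced objects.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $P=\der_*I_{\cat D}$, and let $M$ be a right $P$-module that vanishes in arities less than $a$. The functor $L\mapsto(M\circ_PL)(U)$ on $\cat N(\cat D)$ lies in the thick subcategory generated by the functors
\[ L\mapsto h(L(U_1),\dots,L(U_k)), \]
where $k\geq a$, the functor $h$ is exact in each variable, and $(U_1,\dots,U_k)\in\Dec_k(U)$.
\end{lemma}
\begin{proof}
If $a>\dim U$, the functor is zero by \eqref{eq:comp}. We proceed by downward induction on $a$. The construction is exact in $M$. Since $P_1$ is the identity, the cofibre of the module map $M_a\circ P\to M$ vanishes in arities $\leq a$. Finally, $(M_a\circ P)\circ_PL\simeq M_a\circ L$, and this is a finite colimit of the required form by \eqref{eq:comp}.
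\end{proof}

\begin{proposition}\label{prop:descent}
Let $\cat D\in\Diff$.
\begin{enumerate}
\item The functor $\Si:\cat N(\cat D)\to\cat N(\Sp(\cat D))$ is conservative.
\item Let $L^\bullet$ be a cosimplicial object of $\cat N(\cat D)$ such that $\Si L^\bullet$ admits a splitting. Then $\cat N(F)$ preserves $\Tot L^\bullet$ for every $F:\cat D\to\cat E$ in $\Diff$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\bar P$ be the fibre of the map of right modules $P\to\der_*\Si$. It vanishes in arity one, and there is a natural fibre sequence
\begin{equation}\label{eq:indec}
(\bar P\circ_PL)(U)\to L(U)\to(\Si L)(U).
\end{equation}
By Lemma \ref{lem:thick}, the first term is built from the values of $L$ in dimensions less than $\dim U$. Part (1) follows by induction on dimension.

Call a coaugmented cosimplicial object in a stable category \emph{good} if it lies in the thick subcategory generated by the split ones. Good objects are limit diagrams. A functor that is exact in each variable takes tuples of good objects to good objects, since it takes tuples of split objects to split objects.

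Coaugment $L^\bullet$ by its totalization. We show by induction on $\dim U$ that $L^\bullet(U)$ is good. The first term of \eqref{eq:indec} is good by Lemma \ref{lem:thick} and the inductive hypothesis. The second term is a limit diagram, and hence so is the third. The third term is therefore split, and so the second is good.

A final application of Lemma \ref{lem:thick} shows that $(\der_*F\circ_PL^\bullet)(U)$ is good for all $U$. This proves (2).
\end{proof}

\part{Chain rules}

\section{Functors of stable categories}\label{sec:stable}

For stable $\cat D$, the category $\cat N(\cat D)$ consists of the reduced objects of $\cat V\otimes\cat D$, and $\cat N(F)=\der_*F\circ-$. The stable chain rule thus takes the following form.

\begin{theorem}\label{thm:stable}
The functors $\wder:\cat A(\cat D)\to\cat N(\cat D)$, for $\cat D\in\St$, are the components of a natural transformation $\eta$ of 2-functors on $\St$. It is compatible with the forgetful functor $\RMod\to\OSeq$. For $\cat V=\OSeq$, there is an equivalence of natural transformations $\eta\circ\sh\simeq\tw\circ\eta$.
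\end{theorem}

Let $\cat B=\Lambda\circ(\cat V\otimes-)\circ\der_*:\St\to\St$, so that $\cat N|_{\St}$ is the subfunctor of reduced objects in $\cat B$. We first construct the derivative of $\eta$. By Theorems \ref{thm:product} and \ref{thm:right}, the functor $\wder:\cat F\to\cat V$ is a map of commutative algebras. Lemma \ref{lem:cotensor}, Definition \ref{def:scalars} and Theorem \ref{thm:BB}(3) therefore give a natural transformation
\[ u:\der_*\cat A\to\der_*\Fun(\J,-)\simeq(\cat F\otimes-)\der_*\to(\cat V\otimes-)\der_*\simeq\der_*\cat B \]
of 2-functors $\St\to\Seq$. Its components are the functors $\wder$, concentrated in arity one. Our task is to lift $u$ along $\der_*$.

\begin{lemma}\label{lem:tatefree}
For $F$ in $\St$, the functors $\wder\circ\cat A(F)$ and $\cat B(F)\circ\wder$ are Tate-free and equivalent.
\end{lemma}
\begin{proof}
The naturality of $u$ shows that both functors have derivatives $(\cat V\otimes\der_*F)\circ u$. The norm maps are equivalences by Lemma \ref{lem:norm}, because $\wder G$ is reduced for $G\in\cat A(\cat D)$.

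Since $\wder$ preserves colimits, $P_k(\wder\circ\cat A(F))\simeq\wder\circ\cat A(P_kF)$. By Proposition \ref{prop:Pn}, this agrees with $\wder\circ\cat A(F)$ in dimensions $\leq k$. So the Taylor tower of the first functor converges. The tower of the second converges by \eqref{eq:comp}. Both functors are thus Tate-free, and Lemma \ref{lem:rigid} lifts the equivalence between their derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Consider the 2-functors on $\St^{op}\times\St$ given by
\[ \mathfrak P(\cat D,\cat E)=\St(\cat A\cat D,\cat B\cat E),\qquad\mathfrak Q(\cat D,\cat E)=\Seq(\der_*\cat A\cat D,\der_*\cat B\cat E). \]
By the Yoneda Lemma, natural transformations $\cat A\to\cat B$ correspond to maps $\St(-,-)\to\mathfrak P$. Likewise, natural transformations $\der_*\cat A\to\der_*\cat B$ correspond to maps $\St(-,-)\to\mathfrak Q$. Taking derivatives gives a map $\mathfrak P\to\mathfrak Q$.

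Let $\mathfrak P_0(\cat D,\cat E)$ be the full subcategory of those $H$ for which every composite $\cat B(F')\circ H\circ\cat A(F'')$ is Tate-free. These form a subfunctor $\mathfrak P_0\subset\mathfrak P$. By Lemma \ref{lem:rigid}, the map $\mathfrak P_0\to\mathfrak Q$ is objectwise fully faithful. By Lemma \ref{lem:tatefree},
\[ \cat B(F')\circ\wder\circ\cat A(F)\circ\cat A(F'')\simeq\wder\circ\cat A(F'FF'') \]
is Tate-free, and so $\wder\circ\cat A(F)$ lies in $\mathfrak P_0$.

The map $\St(-,-)\to\mathfrak Q$ corresponding to $u$ takes $F$ to $\der_*(\wder\circ\cat A(F))$. It therefore factors uniquely through $\mathfrak P_0$. This gives a natural transformation $\eta:\cat A\to\cat B$. Taking $F$ to be an identity functor shows that the components of $\eta$ are the functors $\wder$. In particular, $\eta$ lands in $\cat N$.

Full faithfulness also shows that two natural transformations landing in $\mathfrak P_0$ are equivalent as soon as their derivatives are. This gives the compatibility with $\RMod\to\OSeq$. For $\cat V=\OSeq$, the subfunctor $\mathfrak P_0$ is preserved by the automorphism $\tw$. So $\eta\circ\sh$ and $\tw\circ\eta$ both land in $\mathfrak P_0$. Their derivatives are equivalent by Theorem \ref{thm:product} and Lemma \ref{lem:cotensor}.
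\end{proof}

\section{Functors of unstable categories}\label{sec:unstable}

Theorems \ref{thm:A} and \ref{thm:B} are the case $\cat V=\RMod$ of the following result.

\begin{theorem}\label{thm:main}
The transformation of Theorem \ref{thm:stable} extends uniquely to a natural transformation $\eta:\cat A\to\cat N$ of 2-functors on $\Diff$, and so do the compatibilities stated there. The underlying orthogonal sequence of $\eta(G)$ is naturally equivalent to $\wder G$.
\end{theorem}

We compare $\cat N$ with the right Kan extension of its restriction to $\St$.

\begin{definition}
For $\cat D\in\Diff$, let
\[ \widehat{\cat N}(\cat D)=\Nat\bigl(\Diff(\cat D,-)|_{\St},\,\cat N|_{\St}\bigr). \]
An object $\theta$ of this category assigns an object $\theta(F)\in\cat N(\cat E)$ to each $F:\cat D\to\cat E$ with stable target, naturally in $\cat E$. Natural transformations $\cat A\to\widehat{\cat N}$ correspond to natural transformations $\cat A|_{\St}\to\cat N|_{\St}$. In particular, we have maps
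\[ \rho:\cat N\to\widehat{\cat N},\quad\rho(L)(F)=\cat N(F)(L),\qquad\quad\sigma:\cat A\to\widehat{\cat N},\quad\sigma(G)(F)=\wder(FG), \]
where $\sigma$ comes from Theorem \ref{thm:stable}.
\end{definition}

By the Yoneda Lemma, $\rho$ is an equivalence on stable categories. The category $\widehat{\cat N}(\cat D)$ is a weighted limit of the categories $\cat N(\cat E)$. So a cone in it is a limit cone if it becomes one on evaluation at every $F$. By Proposition \ref{prop:descent}(2), it follows that
\begin{equation}\label{eq:rho}
\rho(\Tot L^\bullet)\simeq\Tot\rho(L^\bullet)\quad\text{whenever $\Si L^\bullet$ admits a splitting.}
\end{equation}

\begin{lemma}\label{lem:ff}
For $L\in\cat N(\cat D)$, we have $L\simeq\Tot Q^{\bullet+1}L$. The functor $\rho:\cat N(\cat D)\to\widehat{\cat N}(\cat D)$ is fully faithful.
\end{lemma}
\begin{proof}
The object $\Si L\to\Si Q^{\bullet+1}L$ is split. By Proposition \ref{prop:descent}(2), the map $L\to\Tot Q^{\bullet+1}L$ becomes an equivalence after applying $\Si$. It is therefore an equivalence by Proposition \ref{prop:descent}(1).

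By \eqref{eq:rho}, it now suffices to check full faithfulness on maps into objects of the form $\Oi X$. Both $\cat N$ and $\widehat{\cat N}$ preserve the adjunction $(\Si,\Oi)$, and $\rho$ is compatible with it. Hence
\[ \Map(L',\Oi X)\simeq\Map(\Si L',X)\simeq\Map(\Si\rho L',\rho X)\simeq\Map(\rho L',\rho\,\Oi X). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:image}
For $G\in\cat A(\cat D)$, the object $\sigma(G)$ lies in the essential image of $\rho$.
\end{lemma}
\begin{proof}
Each term of $Q^{\bullet+1}\sigma(G)$ is obtained by applying $\Oi$ to an object of $\widehat{\cat N}(\Sp(\cat D))$, and so lies in the image of $\rho$. By Lemma \ref{lem:ff}, we can write $Q^{\bullet+1}\sigma(G)\simeq\rho(L^\bullet)$ for a cosimplicial object $L^\bullet$. Then $\Si L^\bullet$ admits a splitting, because $\Si Q^{\bullet+1}\sigma(G)$ does. So $\rho(\Tot L^\bullet)\simeq\Tot Q^{\bullet+1}\sigma(G)$ by \eqref{eq:rho}.

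Evaluating $\sigma(G)\to Q^{\bullet+1}\sigma(G)$ at $F$ gives $\wder(FG)\to\wder(FQ^{\bullet+1}G)$. This is a limit diagram by Corollary \ref{cor:cobar}. Hence $\sigma(G)\simeq\rho(\Tot L^\bullet)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:ff} and \ref{lem:image}, $\sigma$ factors uniquely as $\rho\circ\eta$. By Lemma \ref{lem:ff}, restriction to $\St$ is fully faithful on natural transformations $\cat A\to\cat N$. So the compatibilities of Theorem \ref{thm:stable} extend uniquely as well.

It remains to identify the underlying orthogonal sequence $H(G)$ of $\eta(G)$. In the rest of the proof, $\wder$ takes values in orthogonal sequences. The functor $\cat N(\Oi)$ does not change underlying objects. So the naturality of $\eta$ and Lemma \ref{lem:formal} give an equivalence $\epsilon:H\Oi\simeq\wder\,\Oi$ of linear functors on $\cat A(\Sp(\cat D))$. We extend $\epsilon$ to a map $H\to\wder$.

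By Proposition \ref{prop:Pn}, the functor $\wder$ on $\cat A(\cat D)$ is the limit of the tower $\wder\circ\cat A(P_kI)$. By \eqref{eq:layers}, the layers of this tower are $K_k\Si$, where $K_k=\wder\circ\cat A(\mathbb D_kI)$. The functor $K_k$ is $k$-homogeneous, and it is Tate-free by Lemma \ref{lem:tatefree}. By adjunction and Lemma \ref{lem:rigid},
\[ \nat(H,K_k\Si)\simeq\nat(H\Oi,K_k)=0\qquad\text{for }k\geq2. \]
It follows that
\[ \nat(H,\wder)\simeq\nat(H,\wder Q)\simeq\nat(H\Oi,\wder\,\Oi). \]
By a triangle identity, this composite is restriction along $\Oi$. So there is a unique $\phi:H\to\wder$ that restricts to $\epsilon$.

The map $\phi$ is an equivalence on each term of $Q^{\bullet+1}G$. Both functors take $G\to Q^{\bullet+1}G$ to a limit diagram: $H$ by Lemma \ref{lem:ff}, and $\wder$ by Corollary \ref{cor:cobar}. Hence $\phi$ is an equivalence.
\end{proof}

From now on we write $\wder G$ for $\eta(G)$. We obtain the third part of the conjecture of Arone and Ching.

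\begin{corollary}[Koszul duality]\label{cor:koszul}
For $G\in\cat A(\cat D)$ there is a natural equivalence
\[ \wder(\Si G)\simeq\mathsf 1\circ_{\der_*I}\wder G, \]
where $\mathsf 1=\der_*\Si$. Conversely, $\wder G$ is the totalization of a cobar construction whose terms are $\der_*(\Si\Oi)^{\circ k}\circ\wder(\Si G)$.
\end{corollary}
\begin{proof}
The first claim is the chain rule for $F=\Si$. The second follows from Lemma \ref{lem:ff} and the chain rule applied to $Q^{k+1}=\Oi(\Si\Oi)^k\Si$.
\end{proof}

\begin{example}[Representation spheres]
Let $X\in\cat D$ and $G(V)=S^V\wedge X$. Then $\wder(\Si G)$ is the sequence $\Theta$ concentrated in dimension one, with value $O(1)_+\otimes\Si X$. By \eqref{eq:indec}, $\Theta$ is also the one-dimensional part of $\wder G$. The resulting map of left modules $\der_*I\circ\Theta\to\wder G$ is an equivalence by Proposition \ref{prop:descent}(1). So $\wder G$ is a free left module, and the chain rule gives
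\[ \wder_n\bigl(V\mapsto F(S^V\wedge X)\bigr)\simeq O(n)_+\otimes_{\Sigma_n}\der_nF(\Si X,\dots,\Si X). \]
For analytic functors of spaces, this comparison is due to Barnes and Eldred \cite{BE}.
\end{example}

\section{Derivatives at an arbitrary base object}\label{sec:base}

We now prove Theorem \ref{thm:C}, taking $\cat V=\OSeq$. Replace $\cat D$ by $\cat D_{/Y}$ and $\cat E$ by $\cat E_{/FY}$. We may then assume that $G(\R^\infty)$ is the terminal object $*$ and that $F(*)=*$. The category $\cat D_Y$ is now the category $\cat D_*$ of pointed objects.

The difficulty is that $G$ need not lift to $\cat D_*$, even after a shift. We therefore approximate it by a sequence of pointed functors.

\begin{definition}[Shift systems]
A \emph{shift system} $H$ in $\cat D_*$ consists of functors $H_k\in\cat A(\cat D_*)$ and maps $\sh H_k\to H_{k+1}$, for $k\geq0$. Using the equivalence $\wder\circ\sh\simeq\tw\circ\wder$ of Theorem \ref{thm:main}, we put
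\[ \wder H=\colim_k\tw^{-k}\wder H_k\in\cat N(\cat D_*). \]
\end{definition}

That equivalence is natural in $F$, and $\cat N(F)$ preserves filtered colimits. So Theorem \ref{thm:main} gives
\begin{equation}\label{eq:systems}
\wder(FH)\simeq\der_*F\circ_{\der_*I}\wder H.
\end{equation}

\begin{lemma}\label{lem:cofinal}
Let $H_{k,l}\in\cat A(\cat D_*)$ be a family indexed by the poset of pairs $k\leq l$, with coherently commuting maps $H_{k,l}\to H_{k,l+1}$ and $\sh H_{k,l}\to H_{k+1,l}$. Put $H_{k,\infty}=\colim_lH_{k,l}$. Then the map of shift systems $\{H_{k,k}\}\to\{H_{k,\infty}\}$ induces an equivalence on $\wder$.
\end{lemma}
\begin{proof}
Consider the colimit of $\tw^{-k}\wder H_{k,l}$ over the poset. The diagonal is cofinal, so this colimit is $\wder\{H_{k,k}\}$. We can also compute it by first taking the colimit over $l$. This gives $\wder\{H_{k,\infty}\}$, since $\wder$ preserves filtered colimits.
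\end{proof}

\begin{definition}[Derivatives of an arbitrary functor]\label{def:general}
Let $G:\J\to\cat D$ have $G(\R^\infty)=*$. Put $Y_k=G(\R^k)$ and $G_k=\sh^kG$. There is a canonical map to $G_k$ from the constant functor $Y_k$, and hence a map $Y_k\to Y_k\times G_k$. Let
\[ \bar G_k=(Y_k\times G_k)/Y_k, \]
where the quotient denotes the pushout along $Y_k\to*$. This functor is pointed and reduced. The maps $Y_k\to Y_{k+1}$ make $\bar G$ a shift system. We define $\wder G=\wder\bar G$.
\end{definition}

\begin{proposition}
For $G\in\cat A(\cat D_*)$, this agrees with the previous definition. For a functor to spaces, it is the usual derivative, parametrized over $Y=G(\R^\infty)$. That is, if $y\in Y$ is the image of $x\in G(\R^k)$, then the fibre of $\wder G$ over $y$ is $\tw^{-k}$ of the positive Weiss derivatives of $\sh^kG$, based at $x$.
\end{proposition}
\begin{proof}
If $G$ is pointed, let $Z_{k,l}$ be the fibre of $Y_k\to Y_l$, and put $H_{k,l}=(Z_{k,l}\times G_k)/Z_{k,l}$. Then $H_{k,k}=G_k$ and $H_{k,\infty}=\bar G_k$. The first claim follows from Lemma \ref{lem:cofinal}.

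Taking the fibre over $y$ preserves limits and colimits of spaces over $Y$. It therefore commutes with $G\mapsto\bar G$ and, by Lemma \ref{lem:formal}, with $\wder$. Also $\wder(\sh G)\simeq\tw\wder G$ by construction. The fibre of $\sh^kG$ over $y$ is pointed by $x$ and is reduced. It has the same positive derivatives as $\sh^kG$, since those of the constant functor $Y$ vanish. The second claim now follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \eqref{eq:systems}, it suffices to construct a natural equivalence $\wder(\overline{FG})\simeq\wder(F\bar G)$. Let $K$ be the shift system with $K_k=F(Y_k\times G_k)/FY_k$. For $k\leq l$, put
\[ H_{k,l}=F\bigl((Y_k\times G_k)\amalg_{Y_k}Y_l\bigr)\big/FY_l,\qquad H'_{k,l}=\bigl(FY_k\times_{FY_l}F(Y_l\times G_k)\bigr)\big/FY_k. \]
In the second formula, the map from $FY_k$ is induced by $Y_k\to Y_l\times G_k$.

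Filtered colimits commute with $F$, with pushouts and with finite limits. Since $G_k(\R^\infty)=*$, it follows that both functors are reduced. Since $\colim_lY_l=*$, it also follows that
\[ H_{k,\infty}\simeq F\bar G_k,\qquad H'_{k,\infty}\simeq(FY_k\times FG_k)/FY_k=(\overline{FG})_k. \]
The diagonal of each family is the shift system $K$. Two applications of Lemma \ref{lem:cofinal} give equivalences of left modules
\[ \wder(F\bar G)\xleftarrow{\ \simeq\ }\wder K\xrightarrow{\ \simeq\ }\wder(\overline{FG}). \qedhere \]
\end{proof}

\section{The finitary hypothesis}\label{sec:finitary}

\begin{example}\label{ex:counter}
Given spectra $X_0\to X_1\to\cdots$, let $G(V)=S^V\otimes X_{\dim V}$. This functor is reduced. It is the colimit over $j$ of the functors $S^V\otimes X_{\min(j,\dim V)}$, each of which agrees with $S^V\otimes X_j$ for large $V$. So $\wder_1G\simeq O(1)_+\otimes\colim_jX_j$. For an exact functor $F$, the same calculation gives
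\[ \wder_1(FG)\simeq O(1)_+\otimes\colim_jFX_j. \]

Let $F$ be $p$-completion. If $\der_1F$ is understood as the spectrum $F(\Sph)$, the chain rule fails for the constant sequence $X_j=H\mathbb Q$. If $\der_1F$ is understood as the functor $F$ itself, the chain rule fails for the sequence $\Sph\xrightarrow{p}\Sph\xrightarrow{p}\cdots$.
\end{example}

The remedy is to remember the sequence rather than its colimit.

\begin{corollary}\label{cor:ind}
Let $F:\cat D\to\cat E$ be any functor between differentiable categories, and let $G:\J\to\cat D$ be any functor. Choose a small full subcategory $\cat D_0\subset\cat D$ that contains the values of $G$ and is closed under finite limits and colimits. Let $\hat F:\Ind\cat D_0\to\cat E$ be the finitary extension of $F|_{\cat D_0}$. Let $\hat G:\J\to\Ind\cat D_0$ be the composite of $G$ with the Yoneda embedding, and put $\hat Y=\hat G(\R^\infty)$. Then
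\[ \wder_*(FG)\simeq\der_*^{\hat Y}\hat F\circ_{\der_*^{\hat Y}I}\wder_*\hat G. \]
\end{corollary}
\begin{proof}
The category $\Ind\cat D_0$ is differentiable and $FG\simeq\hat F\hat G$, so Theorem \ref{thm:C} applies.
\end{proof}

We end with an elementary sharpening of the hypothesis in the original chain rule. Let $\cat C$, $\cat D$ and $\cat E$ each be based spaces or spectra. As in \cite{AC}, derivatives are now spectra, determined by the values of a functor on finite objects. For a reduced functor $F:\cat D\to\cat E$, let $F^\omega\to F$ be the finitary functor that agrees with $F$ on finite objects.

\begin{proposition}\label{prop:exact}
The map
\[ \der_*F\circ_{\der_*I_{\cat D}}\der_*G\simeq\der_*(F^\omega G)\to\der_*(FG) \]
is an equivalence for all $\cat C$ and all reduced $G:\cat C\to\cat D$ if and only if every $P_nF$ is finitary.
\end{proposition}
\begin{proof}
The first equivalence is \cite[Theorem 0.2]{AC}. The map $P_nF^\omega\to P_nF$ has finitary source and is an equivalence on finite objects. So it is an equivalence exactly when $P_nF$ is finitary. In that case $P_n(F^\omega G)\simeq P_n(FG)$, because $P_n(FG)\simeq P_n((P_nF)G)$ for every reduced $F$ by \cite[Proposition 3.1(1)]{AC}.

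Conversely, fix $X\in\cat D$ and take $G(K)=K\wedge X$ for based spaces $K$. An equivalence on all derivatives induces an equivalence on the values of the layers, and of their deloopings, at $S^0$. By induction it induces an equivalence on each $P_n(-)(S^0)$. Since $G$ preserves finite colimits, this says that $P_nF^\omega(X)\simeq P_nF(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFJ1} M. Anel, G. Biedermann, E. Finster and A. Joyal, \emph{Left-exact localizations of $\infty$-topoi III: the acyclic product}, arXiv:2308.15573.

\bibitem{ABFJ2} M. Anel, G. Biedermann, E. Finster and A. Joyal, \emph{Left exact monoidal localizations from tidy maps}, arXiv:2606.04263.

\bibitem{AC} G. Arone and M. Ching, \emph{Operads and chain rules for the calculus of functors}, Ast\'erisque \textbf{338} (2011). Numbered references are to arXiv:0902.0399.

\bibitem{AC2} G. Arone and M. Ching, \emph{A classification of Taylor towers of functors of spaces and spectra}, Adv. Math. \textbf{272} (2015), 471--552.

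\bibitem{BE} D. Barnes and R. Eldred, \emph{Comparing the orthogonal and homotopy functor calculi}, J. Pure Appl. Algebra \textbf{220} (2016), 3650--3675.

\bibitem{BO} D. Barnes and P. Oman, \emph{Model categories for orthogonal calculus}, Algebr. Geom. Topol. \textbf{13} (2013), 959--999.

\bibitem{BB1} M. Blans and T. Blom, \emph{On the chain rule in Goodwillie calculus}, arXiv:2410.20504, version 2.

\bibitem{BB2} M. Blans and T. Blom, \emph{The product rule in Goodwillie calculus}, arXiv:2608.25682.

\bibitem{C} M. Ching, \emph{Bar constructions for topological operads and the Goodwillie derivatives of the identity}, Geom. Topol. \textbf{9} (2005), 833--933.

\bibitem{G} T. G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem{HY} J. Hahn and A. Yuan, \emph{Multiplicative structure in the stable splitting of $\Omega SL_n(\mathbb C)$}, Adv. Math. \textbf{348} (2019), 412--455.

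\bibitem{K} N. J. Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. \textbf{157} (2004), 345--370.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{MT} C. Malin and N. Taggart, \emph{Koszul duality and a classification of stable Weiss towers}, arXiv:2409.01335.

\bibitem{Mc} R. McCarthy, \emph{Dual calculus for functors to spectra}, Contemp. Math. \textbf{271} (2001), 183--215.

\bibitem{W} M. Weiss, \emph{Orthogonal calculus}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3743--3796.

\bibitem{W2} M. Weiss, \emph{Erratum to ``Orthogonal calculus''}, Trans. Amer. Math. Soc. \textbf{350} (1998), 851--855.

\end{thebibliography}

\end{document}
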